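\documentclass[a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HL}{HL}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\pr}{\mathrm{pr}}
\newcommand*{\Cred}{C^*_{\mathrm{r}}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\defeq}{\mathrel{:=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Isoradial subalgebras without the approximation property}
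\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Under an approximation hypothesis, an isoradial homomorphism is known
  to be an approximate local homotopy equivalence, and so to be
  invertible in bivariant local cyclic homology.  We replace
  Grothendieck's approximation property in this theorem by a weaker,
  homotopy invariant condition.  Once one of the two algebras satisfies
  it, it is necessary and sufficient that the other one does.  Then we
  show that the theorem is false without an approximation hypothesis.
  The reduced $C^*$-algebra of a certain finitely generated group has an
  isoradial Banach $*$-subalgebra whose inclusion is not an approximate
  local homotopy equivalence.  A certain separable operator algebra has
  an isoradial Banach subalgebra whose inclusion is not even invertible
  in bivariant local cyclic homology.
\end{abstract}
\maketitle

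\section{Introduction}
\label{sec:intro}

Local cyclic homology is useful for Banach algebras because it can be
computed on small dense subalgebras.  This was discovered by Michael
Puschnigg (\cite{Puschnigg}).  Ralf Meyer gave the result the following
form in \cite[Theorem~6.14]{Meyer:Born}.  Let $f\colon A\to B$ be an
\emph{isoradial} homomorphism of locally multiplicative bornological
algebras, that is, one that has locally dense range and preserves the
spectral radii of bounded subsets.  Assume that
\begin{enumerate}[(i)]
\item the bounded subsets of~$B$ are relatively compact and~$B$ has the
  local approximation property, or that
\item on each bounded disk in~$B$, the identity is a uniform limit of
  maps $f\circ\sigma_n$ with bounded linear~$\sigma_n$.
\end{enumerate}
Then~$f$ is an \emph{apple} (approximate local homotopy equivalence).
Apples are invertible in bivariant local cyclic homology
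(\cite[Chapter~6]{Meyer:Book}).  For a Banach algebra~$B$ with the
precompact bornology, (i) is Grothendieck's approximation property.  The
later versions of the theorem in \cite{Meyer:Book} and~\cite{Voigt} also
carry approximation hypotheses.  The density theorem in topological
K-theory needs nothing of the kind.  So one would like to know whether
every isoradial subalgebra of a Banach algebra, or at least of a
$C^*$-algebra, gives an apple.  We shall see that the answer is no.

First we weaken the hypothesis.  An algebra has the \emph{homotopy
approximation property} if, on each bounded disk, its identity map can
be deformed to a map of finite rank through approximately multiplicative
maps.  Theorem~\ref{the:criterion} says that any two of the following
three statements about an isoradial homomorphism imply the third: the
source has this property, the target has it, the homomorphism is an
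apple.  This covers case~(i) above.  If the source satisfies~(i), it
identifies exactly the targets for which we get an apple.

Our main results are two counterexamples.  Every separable Banach
algebra has an isoradial Banach subalgebra whose inclusion is a compact
operator.  Theorem~\ref{the:Cstar} provides a finitely generated
group~$G$ such that \emph{no compact homomorphism into $\Cred(G)$ is an
apple}.  Theorem~\ref{the:HL} provides a separable closed subalgebra~$B$
of a product of matrix algebras such that \emph{no compact homomorphism
into~$B$ is invertible in bivariant local cyclic homology}.  The second
algebra is not self-adjoint.  We do not know whether invertibility in
local cyclic homology can fail for an isoradial subalgebra of a
$C^*$-algebra.  Nor do we decide whether an isoradial homomorphism of
Banach algebras can change the groups $\HL_*(\C,-)$.

Many algebras are known to lack the approximation property.  Among
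$C^*$-algebras there are the bounded operators on Hilbert space
(\cite{Szankowski}) and, by a recent preprint,
$\Cred(\mathrm{SL}_3(\Z))$ (\cite{SL3}).  Such a failure does not by
itself give a counterexample, because a homotopy may destroy the linear
obstruction: any Banach space with the zero product is contractible.  We
make the obstruction rigid by forcing the tensor that carries it to
satisfy a quadratic equation.  In Section~\ref{sec:Cstar} the equation
comes from an isomorphism $\Gamma\times\Gamma\cong\Gamma$.  In
Section~\ref{sec:HL} the tensor is an idempotent with non-zero trace.

In both cases the tensor is a limit of finite averages whose successive
differences are small by orthogonality of characters.  This device is
due to Enflo and Davie (\cite{Enflo,Davie}).  Comparing averages over
elementary matrices by means of Heisenberg groups is an idea from the
work of Lafforgue, de la Salle and Oppenheim on strong forms of
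property~(T) (\cite{Lafforgue,LdlS,Oppenheim}).  Finitely generated
groups isomorphic to their squares go back to Tyrer Jones and Meier
(\cite{Jones,Meier}).  We prove all estimates that we need from scratch.

\subsection{Some notation}
\label{sec:notation}

We follow \cite[Section~6]{Meyer:Born}.  Bornological algebras are
complete, convex and locally multiplicative, except that the test
algebras~$D$ need only be separated and convex.  Banach algebras carry
the precompact bornology, unless they are of the form~$A_T$ for a
bounded disk~$T$.  A disk~$T$ is \emph{multiplicative} if
$T\cdot T\subseteq T$.  We write $\norm{S}\defeq\sup_{x\in S}\norm{x}$
for a subset~$S$ of a normed space, $\hot$ for the complete projective
tensor product, and $A[0,1]$ for the algebra of smooth functions
$[0,1]\to A$.

The curvature of a linear map is $\omega_h(x,y)\defeq h(xy)-h(x)h(y)$.
For a bounded disk $S\subseteq D$, let $S^{(2)}$ be the disked hull of
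$S\cup S\cdot S$.  The set $M(S;D,A)$ of \emph{approximately
multiplicative} maps consists of the bounded linear maps
$h\colon D_{S^{(2)}}\to A$ with spectral radius
$\rho(\omega_h(S,S))<1$.  A \emph{homotopy} is an element of
$M(S;D,A[0,1])$.  Homotopy is an equivalence relation, which we denote
by~$\sim$.  A homomorphism $A\to B$ is an apple if it induces bijections
$M(S;D,A)/{\sim}\to M(S;D,B)/{\sim}$ for all $D$ and~$S$.

We use the following facts from \cite[6.2, 6.7--6.9]{Meyer:Born}.  The
spectral radius $\rho(S;A)$ is the infimum of the spectral radii of~$S$
in the Banach algebras~$A_T$, for complete bounded multiplicative
disks~$T$.  For a precompact subset of a Banach algebra it is
$\lim\norm{S^n}^{1/n}$.  The spectral radius of a bounded subset of
$A[0,1]$ is the maximum of its spectral radii at the points of $[0,1]$.
If $A\to B$ is isoradial, so is $A[0,1]\to B[0,1]$.

\section{The homotopy approximation property}
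\label{sec:HAP}

A bound on the spectral radius of the curvature says nothing about the
norm of a map.  We first repair this by changing the norm on the target.
The resulting estimates are needed here in order to compose
approximately multiplicative maps, and again in
Section~\ref{sec:Cstar}.  Then we prove the criterion for apples.

\subsection{Adapted norms}

The next lemma combines the renorming of Rota and Strang (\cite{RS})
with the Bianchi identity for the curvature (see~\cite{CQ}).

\begin{lemma}  \label{lem:norm}
  Let~$T$ be a bounded multiplicative disk in~$D$, let~$E$ be a Banach
  algebra and let $0<\epsilon\le1$.  To each bounded linear map
  $h\colon D_T\to E$ with
  $\lim\norm{\omega_h(T,T)^n}^{1/n}<\epsilon$ we can attach an
  equivalent submultiplicative norm $\norm{\cdot}_h$ on~$E$ such that
  \[
  \norm{h(T)}_h\le1+\epsilon,\qquad
  \norm{\omega_h(T,T)}_h\le3\epsilon.
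  \]
  If $h'\to h$ in norm, then $\norm{x}_{h'}/\norm{x}_h\to1$ uniformly
  for $x\neq0$.
\end{lemma}

\begin{proof}
  Put $Q\defeq\epsilon^{-1}\omega_h(T,T)$.  Let~$U$ be the closed unit
  ball of the unitization~$E^+$, and let~$L_h$ be the closed disked hull
  of the sets $Q^nU$ and $h(T)Q^nU$ for $n\ge0$.  It is bounded and
  contains~$U$, so it is the unit ball of an equivalent norm on~$E^+$.
  Let $\norm{x}_h$ be the norm of left multiplication by~$x$ on this
  space.  The identities
  \begin{align*}
    h(x)h(y)&=h(xy)-\omega_h(x,y),\\
    \omega_h(x,y)h(z)&=h(x)\omega_h(y,z)-\omega_h(xy,z)+\omega_h(x,yz)
  \end{align*}
  give $h(T)L_h\subseteq(1+\epsilon)L_h$ and
  $\omega_h(T,T)L_h\subseteq3\epsilon L_h$.

  Choose~$N$ with $\norm{Q^N}<1$.  This inequality persists for~$h'$
  near~$h$, so that only exponents $n<N$ are needed to define~$L_{h'}$.
  Therefore, $L_{h'}\to L_h$ in the Hausdorff metric.  Since both sets
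  contain~$U$, the last assertion follows.
\end{proof}

\begin{lemma}  \label{lem:compose}
  Let $H\in M(S;D,B[0,1])$.  There is a bounded disk $X\subseteq B$ such
  that $\sigma\circ H_t\in M(S;D,B')$ for all $t\in[0,1]$, all
  algebras~$B'$ and all $\sigma\in M(X;B,B')$.  In particular, such a
  disk exists for a single map in $M(S;D,B)$.
\end{lemma}

\begin{proof}
  We may always enlarge~$X$.  By compactness it suffices to treat~$t$
  near a given~$t_0$.  Put $Q\defeq\omega_{H_{t_0}}(S,S)$.  Choose a
  Banach subalgebra~$B_Y$ and $r<1$ such that~$H$ is a bounded map into
  $B_Y[0,1]$ and $\rho(Q;B_Y)<r$.  For small $\delta>0$, the set
  $r^{-1}Q\cup\delta Y$ generates a bounded multiplicative disk~$T$.
  For~$t$ near~$t_0$ we have $\omega_{H_t}(S,S)\subseteq r'T$ and
  $H_t(S^{(2)})\subseteq cT$ with constants $r'<1$ and $c>0$.  Choose
  $\epsilon\in(0,1]$ with $r'(1+\epsilon)+3c^2\epsilon<1$ and put
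  $X\defeq\epsilon^{-1/2}T$.  If $\sigma\in M(X;B,B')$, then
  Lemma~\ref{lem:norm} applies to~$\sigma$, viewed as a map into a
  suitable Banach subalgebra of~$B'$.  The formula
  \[
  \omega_{\sigma H_t}(x,y)
  =\sigma\bigl(\omega_{H_t}(x,y)\bigr)+\omega_\sigma(H_tx,H_ty)
  \]
  now shows that $\norm{\omega_{\sigma H_t}(S,S)}_\sigma<1$.
\end{proof}

\subsection{A criterion for apples}

Let $f\colon A\to B$ be isoradial, fix $S\subseteq D$ and put
$V\defeq D_{S^{(2)}}$.  Convergence of maps $V\to B$ means norm
convergence in $\Hom(V,B_Y)$ for some bounded disk~$Y$.  We call a map
$V\to B$ \emph{liftable} if it is a limit of maps $f\circ g_n$ with
bounded linear $g_n\colon V\to A$.  As $f(A)$ is locally dense, a
bounded map of finite rank is liftable, with~$g_n$ of finite rank.  In
the same way, a bounded map $V\to B[0,1]$ is liftable to $A[0,1]$ if it
has finite rank or takes values in $F[0,1]$ for a finite-dimensional
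subspace $F\subseteq B$.  The following lemma isolates the perturbation
argument from the proof of \cite[Theorem~6.14]{Meyer:Born}.

\begin{lemma}  \label{lem:lift}
  \begin{enumerate}[\upshape(a)]
  \item If $h_n\to h\in M(S;D,B)$, then $h_n\in M(S;D,B)$ and
    $h_n\sim h$ for large~$n$.
  \item If $h\in M(S;D,B)$ has finite rank, then $h\sim fg$ for some
    $g\in M(S;D,A)$ of finite rank.
  \item Let $H\in M(S;D,B[0,1])$ be liftable and let
    $fg_{j,n}\to H_j$ for $j=0,1$.  Then $g_{0,n}$ and~$g_{1,n}$ are
    homotopic elements of $M(S;D,A)$ for large~$n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In a suitable Banach subalgebra of~$B$ we have $h_n\to h$ and
  $\norm{\omega_h(S,S)^N}<1$ for some~$N$.  For large~$n$ this
  inequality holds on the whole segment from~$h$ to~$h_n$, which
  proves~(a).  Since $\omega_{fg}=f\circ\omega_g$ and~$f$ is isoradial,
  $g$ is approximately multiplicative whenever~$fg$ is.  This gives~(b).
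  For~(c), choose $\tilde H_n\colon V\to A[0,1]$ with
  $f\tilde H_n\to H$.  After adding a function that is affine in~$t$, we
  may assume that~$\tilde H_n$ has the end points $g_{0,n}$
  and~$g_{1,n}$; the convergence is not affected.  Now apply~(a) in
  $B[0,1]$ and use that $A[0,1]\to B[0,1]$ is isoradial.
\end{proof}

\begin{definition}  \label{def:HAP}
  An algebra~$B$ has the \emph{homotopy approximation property} if, for
  each bounded disk $X\subseteq B$, the inclusion map $i_X\in M(X;B,B)$
  is homotopic to a map of finite rank.
\end{definition}

By Lemma~\ref{lem:compose}, every element of every $M(S;D,B)$ is then
homotopic to a map of finite rank.  Hence the property is invariant
under smooth homotopy equivalence.

\begin{theorem}  \label{the:criterion}
  Let $f\colon A\to B$ be an isoradial homomorphism.  Any two of the
  following statements imply the third:
  \begin{enumerate}[\upshape(1)]
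  \item $A$ has the homotopy approximation property;
  \item $B$ has the homotopy approximation property;
  \item $f$ is an apple.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (1) and~(2).  Surjectivity on homotopy classes follows from
  Lemma~\ref{lem:lift}(b).  For injectivity, let $g_0,g_1\in M(S;D,A)$
  and let~$H$ be a homotopy from~$fg_0$ to~$fg_1$.  By~(1) we may assume
  that $g_0$ and~$g_1$ have finite rank.  Choose~$X$ for~$H$ as in
  Lemma~\ref{lem:compose}, and let $\sigma\in M(X;B,B[0,1])$ be a
  homotopy from~$i_X$ to a map~$\sigma_1$ of finite rank.  Then
  \[
  \sigma\circ fg_0,\qquad \sigma_1\circ H,\qquad \sigma\circ fg_1
  \]
  are homotopies.  The outer two have finite rank, and the middle one
  takes values in $F[0,1]$ for the range~$F$ of~$\sigma_1$.  So all
  three are liftable.  Choose $k_{j,n}\colon V\to A$ with
  $fk_{j,n}\to\sigma_1fg_j$.  Lemma~\ref{lem:lift}(c) yields
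  $g_0\sim k_{0,n}\sim k_{1,n}\sim g_1$ for large~$n$.  Thus~(3) holds.

  Assume (2) and~(3), and let $S\subseteq A$ be a bounded disk.  By
  Lemma~\ref{lem:lift}(b), $fi_S\sim fg$ with~$g$ of finite rank.  Hence
  $i_S\sim g$.  Finally, assume (1) and~(3), and let $X\subseteq B$ be a
  bounded disk.  Then $i_X\sim fg$ for some~$g$, and we may choose~$g$
  of finite rank by~(1).
\end{proof}

Condition~(i) of the introduction implies~(2) by
Lemma~\ref{lem:lift}(a).  It implies~(3) by Meyer's theorem, and
hence~(1) as well.  So the hypothesis ``(1) and~(2)'' is weaker
than~(i).  It is strictly weaker, since it only depends on the smooth
homotopy types of $A$ and~$B$.  For a simple instance, let~$B$ be a
Banach space without the approximation property, with the zero product,
and let~$A$ be a dense subspace with the fine bornology.  Then neither
(i) nor~(ii) holds.

\section{Compact homomorphisms and diffuse tensors}
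\label{sec:diffuse}

We now describe the subalgebras that occur in the counterexamples, and a
kind of tensor that is killed by all maps into them.  Throughout this
section, $B$ is a Banach algebra.

\begin{definition}  \label{def:compact}
  A bounded homomorphism $f\colon A\to B$ is \emph{compact} if there is
  a compact disk $K\subseteq B$ that absorbs $f(S)$ for all bounded
  $S\subseteq A$.
\end{definition}

This holds if~$A$ is a Banach algebra and~$f$ is a compact operator.
The following construction uses a differential norm in the sense of
Blackadar and Cuntz (\cite{BC}).

\begin{lemma}  \label{lem:subalgebra}
  If~$B$ is separable, it has an isoradial Banach subalgebra whose
  inclusion is compact.  If~$B$ is a $C^*$-algebra, we may take a
  $*$-subalgebra.
\end{lemma}

\begin{proof}
  Choose finite-dimensional subspaces
  $0=F_0\subseteq F_1\subseteq\dotsb$ with dense union and
  $F_nF_n\subseteq F_{n+1}$, self-adjoint in the second case.  Let~$A$
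  consist of all $b\in B$ with
  \[
  \norm{b}_A\defeq\sup_{n\ge0}2^n\dist(b,F_n)<\infty.
  \]
  It is dense in~$B$.  Its unit ball is compact in~$B$, so~$A$ is
  complete.  A best approximation to~$b$ in~$F_n$ has norm at most
  $2\norm{b}$.  Hence
  $\dist(bb',F_{n+1})\le\dist(b,F_n)\norm{b'}+2\norm{b}\dist(b',F_n)$
  and
  \[
  \norm{bb'}_A\le4\bigl(\norm{b}_A\norm{b'}+\norm{b}\norm{b'}_A\bigr).
  \]
  For precompact $S\subseteq A$ we get
  $\norm{S^{2n}}_A\le8\norm{S^n}_A\norm{S^n}$ and thus
  $\rho(S;A)^2\le\rho(S;A)\rho(S;B)$.  So the two spectral radii agree.
  Density implies local density by \cite[Theorem~4.10]{Meyer:Born}.
\end{proof}

\begin{definition}  \label{def:diffuse}
  Let~$W$ be a Banach space.  A sequence of finite sums
  $z_n=\sum_ib_{n,i}\otimes w_{n,i}$ in $B\otimes W$ is \emph{diffuse} if
  $\sup_{n,i}\norm{b_{n,i}}<\infty$, $\sup_n\sum_i\norm{w_{n,i}}<\infty$
  and
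  \[
  \beta_n\defeq\sup_{\abs{a_i}\le1}\Bigl\|\sum_ia_iw_{n,i}\Bigr\|\to0.
  \]
\end{definition}

\begin{proposition}  \label{pro:diffuse}
  Let $(z_n)$ be diffuse with $\sum\norm{z_{n+1}-z_n}^{1/2}<\infty$, and
  let $y_n\in B\otimes W$ satisfy $\norm{y_n}\to0$, both in the
  projective norm.  Let $K\subseteq B$ be a compact disk.  Then there is
  a compact multiplicative disk $T\subseteq B$ absorbing~$K$ such that:
  \begin{enumerate}[\upshape(a)]
  \item in $B_T\hot W$, we have $y_n\to0$, and $(z_n)$ has a
    limit~$z_T$;
  \item $(h\otimes\ID)z_T=0$ in $B\hot W$ for each bounded linear map
    $h\colon B_T\to B$ that has finite rank or maps~$T$ into a multiple
    of~$K$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\gamma_n$ be the supremum of $\norm{\sum_ik_i\otimes w_{n,i}}$
  over all $k_i\in K$.  Cover~$K$ by~$N$ balls of radius~$\delta$ with
  centers in~$K$, and replace each~$k_i$ by a nearby center.  This gives
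  $\gamma_n\le\delta\sum_i\norm{w_{n,i}}+N\norm{K}\beta_n$.  Therefore,
  $\gamma_n\to0$.  Put $\epsilon_n\defeq(\beta_n+\gamma_n+1/n)^{1/2}$.

  Any $y\in B\otimes W$ is a finite sum $\sum_jb_j\otimes w_j$ with
  $\norm{b_j}\le\norm{y}^{1/2}$ and
  $\sum_j\norm{w_j}\le2\norm{y}^{1/2}$.  Write all~$y_n$ and all
  $z_{n+1}-z_n$ in this way.  The vectors~$b_j$ that occur, together
  with the vectors $\epsilon_nb_{n,i}$, form a null sequence.  Let~$K'$
  be its union with~$K$, and choose $r>0$ with $r\norm{K'}\le1/2$.  The
  closed disked hull~$T$ of $\bigcup_{n\ge1}(rK')^n$ is compact and
  multiplicative.  The norm in $B_T\hot W$ of each of the tensors~$y$
  above is at most $2r^{-1}\norm{y}^{1/2}$.  This proves~(a).

  We have $\norm{b_{n,i}}_T\le(r\epsilon_n)^{-1}$.  Hence
  $\norm{(h\otimes\ID)z_n}$ is $O(\gamma_n/\epsilon_n)$ if $h(T)$ lies in
  a multiple of~$K$, and $O(\beta_n/\epsilon_n)$ if~$h$ has finite rank.
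  Both bounds tend to zero.
\end{proof}

\section{A counterexample among $C^*$-algebras}
\label{sec:Cstar}

We construct a group $\Gamma\cong\Gamma\times\Gamma$ and a diffuse
sequence over its $C^*$-algebra.  The limit of the sequence is
canonical, so that the isomorphism forces it to satisfy a quadratic
equation.  Its image under an approximately multiplicative map must then
be either very small or fairly large, and a homotopy cannot get from one
case to the other.

\subsection{A ring that is isomorphic to its square}

Let~$E$ be the $\F_2$-vector space with basis $(e_n)_{n\ge0}$.  For
$i,j\in\{0,1\}$ define operators on~$E$ by $s_ie_n\defeq e_{2n+i}$ and
$s_i^*e_{2n+j}\defeq\delta_{ij}e_n$.  For
$x=(x_0,x_1,\dotsc)\in\{0,1\}^\N$ put $d(x)e_n\defeq x_{k(n)}e_n$, where
$2^{k(n)}$ is the largest power of~$2$ dividing $n+1$.  If $(j,x)$
denotes the sequence~$x$ with~$j$ put in front, then
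\begin{equation}  \label{eq:d}
  s_i^*s_j=\delta_{ij},\qquad d(j,x)=j\,s_0s_0^*+s_1d(x)s_1^*.
\end{equation}
Let~$R$ be the unital ring of functions
$\{0,1\}^\N\to\mathrm{End}(E)$ generated by~$d$ and the constant
functions $s_0,s_1,s_0^*,s_1^*$.  It is infinite.

\begin{lemma}  \label{lem:ring}
  There is a ring isomorphism $\phi\colon R\times R\to R$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:d}, the restriction maps $\pi_j(r)(x)\defeq r(j,x)$ send
  $R$ into~$R$.  They are surjective because $d=s_1^*\pi_j(d)s_1$.  The
  homomorphism $(\pi_0,\pi_1)\colon R\to R\times R$ is injective and
  maps $s_0^*ds_0$ to $(0,1)$.  Hence it is bijective.
\end{proof}

Let $\Gamma\subseteq\mathrm{GL}_3(R)$ be generated by the elementary
matrices $e_{ij}(r)$.  It is finitely generated because
$[e_{ik}(r),e_{kj}(r')]=e_{ij}(rr')$ for distinct $i,j,k$.  The
map~$\phi$ induces an isomorphism
$\iota\colon\Gamma\times\Gamma\to\Gamma$.  The group~$\Gamma$ embeds in
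the finitely generated HNN extension
\[
G\defeq\langle\Gamma,\tau_1,\tau_2\mid
\tau_1g\tau_1^{-1}=\iota(g,1),\ \tau_2g\tau_2^{-1}=\iota(1,g)
\text{ for }g\in\Gamma\rangle.
\]

\subsection{A convergent net of tensors}

Let~$W$ be the Fourier algebra of~$\Gamma$, that is, the space of matrix
coefficients of the regular representation, normed as the predual of the
group von Neumann algebra.  It contains the point masses~$\delta_g$, and
$\norm{w}_W\le\norm{w}_{\ell^2}$.  We view group elements as unitaries
in $\Cred(G)$.  For $\nu\in\C[\Gamma]$ put
\[
\Theta(\nu)\defeq\sum_g\nu(g)\,g\otimes\delta_g\in\Cred(G)\hot W,
\qquad \norm{\nu}_*\defeq\norm{\Theta(\nu)}.
\]
The conditional expectation $\Cred(G)\to\Cred(\Gamma)$ and the pairing
of $\Cred(\Gamma)$ with~$W$ give a bounded functional on
$\Cred(G)\hot W$ that maps $\Theta(\nu)$ to $\sum_g\nu(g)$.  Thus
$\norm{\nu}_*\ge1$ for probability measures~$\nu$.

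Left and right translations are isometric for $\norm{\cdot}_*$.  Hence
convolution with a finitely supported probability measure on either side
is contractive.  For such measures $\nu_1,\dots,\nu_r$ this implies
\begin{equation}  \label{eq:telescope}
  \norm{\nu_1\dotsm\nu_r\mu-\mu}_*\le\sum_i\norm{\nu_i\mu-\mu}_*,
\end{equation}
and similarly on the right.  If~$\nu$ is supported in a finite abelian
subgroup~$\Lambda$, then
\begin{equation}  \label{eq:abelian}
  \norm{\nu}_*\le\max_{\eta\in\hat\Lambda}
  \Bigl|\sum_{g\in\Lambda}\nu(g)\eta(g)\Bigr|.
\end{equation}
Indeed, $\Theta(\nu)$ is the average over $\eta\in\hat\Lambda$ of
$\bigl(\sum_g\nu(g)\overline{\eta(g)}\,g\bigr)\otimes
\bigl(\sum_g\eta(g)\delta_g\bigr)$.  The norm of the first factor is the
right side of~\eqref{eq:abelian}.  The second factor is positive
definite with value~$1$ at the identity, so it has norm~$1$.

For a finite additive subgroup $U\subseteq R$, let $X_{ij}(U)$ be the
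uniform probability measure on $e_{ij}(U)$.  For $\alpha\in\{0,1\}^l$
put $s_\alpha\defeq s_{\alpha_1}\dotsm s_{\alpha_l}$ and
$s_\alpha^*\defeq s_{\alpha_l}^*\dotsm s_{\alpha_1}^*$, so that
$s_\alpha^*s_\beta=\delta_{\alpha\beta}$.

\begin{lemma}  \label{lem:Heisenberg}
  Let $\{i,j,k\}=\{1,2,3\}$, $u,v\in R$ and $l\ge1$.  Assume
  $us_\alpha^*\in U$ and $s_\alpha v\in U'$ for all
  $\alpha\in\{0,1\}^l$.  Let~$\nu$ be the product of $X_{ik}(U)$ and
  $X_{kj}(U')$ in either order.  Then
  \[
  \norm{\nu-e_{ij}(uv)\nu}_*\le\theta_l\defeq2\cdot2^{-2^{l-1}}.
  \]
\end{lemma}

\begin{proof}
  We treat $\nu=X_{ik}(U)X_{kj}(U')$; for the other order, reverse the
  two factors in the definition of~$\gamma$ below.  Let $N\defeq2^l$ and
  $a\defeq e_{ij}(uv)$.  Then $a^2=1$, and~$a$ commutes with $e_{ik}(R)$
  and $e_{kj}(R)$.  For $x=(x_\alpha)\in\F_2^N$ put
  \[
  \gamma(x)\defeq e_{ik}\Bigl(\sum_\alpha x_\alpha us_\alpha^*\Bigr)\,
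  e_{kj}\Bigl(\sum_\alpha x_\alpha s_\alpha v\Bigr).
  \]
  Then $\gamma(x)\gamma(y)=\gamma(x+y)\,a^{x\cdot y}$.  Since the scalar
  product is symmetric, $a$ and the $\gamma(x)$ generate a finite
  abelian group.  Let $\nu_0\defeq\Ex_x\gamma(x)$, where $\Ex$ denotes
  the uniform average.  We have $\nu=X_{ik}(U)\,\nu_0\,X_{kj}(U')$, so
  that $\norm{\nu-a\nu}_*\le\norm{\nu_0-a\nu_0}_*$.  A character~$\eta$
  with $\eta(a)=1$ vanishes on $\nu_0-a\nu_0$.  If $\eta(a)=-1$, then
  \[
  \abs{\Ex_x\eta(\gamma(x))}^2
  =\Ex_{x,y}\,\eta(\gamma(x+y))\overline{\eta(\gamma(x))}
  =\Ex_{x,y}\,\eta(\gamma(y))(-1)^{x\cdot y}=2^{-N}.
  \]
  The assertion follows from~\eqref{eq:abelian}.
\end{proof}

Define
\[
\mu_U\defeq X_{13}(U)X_{23}(U)X_{32}(U)X_{31}(U).
\]
The first two factors commute, and so do the last two.  Let~$R_n$ be the
span of the words of length at most~$n$ in the five generators of~$R$.
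Put $\mu_n\defeq\mu_{R_n}$ and $z_n\defeq\Theta(\mu_n)$.

\begin{proposition}  \label{pro:net}
  The sequence $(z_n)$ is diffuse and satisfies
  $\sum\norm{z_{n+1}-z_n}^{1/2}<\infty$.  Its limit~$z$ is non-zero.
  The net $\Theta(\mu_U)$, indexed by all finite additive subgroups
  $U\subseteq R$, also converges to~$z$.
\end{proposition}

\begin{proof}
  Let $n\ge3$ and $l\defeq\lfloor n/3\rfloor$.  Let~$w$ be a word of
  length at most $n+1$, and write $w=uv$ with words $u,v$ of length at
  most $n-l$.  Let $\{i,j\}=\{1,2\}$ and abbreviate
  $X_{pq}\defeq X_{pq}(R_n)$, so that
  $\mu_n=X_{j3}X_{i3}X_{3j}X_{3i}$.  We claim that
  \begin{equation}  \label{eq:invariant}
    \norm{\mu_n-e_{i3}(w)\mu_n}_*\le2^{l+2}\theta_l,\qquad
    \norm{\mu_n-\mu_ne_{3j}(w)}_*\le2^{l+2}\theta_l.
  \end{equation}

  For each $\alpha\in\{0,1\}^l$, Lemma~\ref{lem:Heisenberg} applies to
  $X_{i3}X_{3j}$ and the pair $(u,s_\alpha^*)$.  The measure
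  $Y\defeq\prod_\alpha\frac12(1+e_{ij}(us_\alpha^*))$ equals $X_{ij}(U)$
  for the span~$U$ of the elements $us_\alpha^*$.
  By~\eqref{eq:telescope}, $\mu_n$ has distance at most $2^l\theta_l$
  from
  \[
  \mu'\defeq X_{j3}\,Y\,X_{i3}X_{3j}X_{3i}.
  \]
  The lemma also applies to $X_{j3}Y$ and the pair $(u,v)$, and gives
  $\norm{\mu'-e_{i3}(w)\mu'}_*\le\theta_l$.  This proves the first
  inequality.

  For the second one, use the pairs $(s_\alpha,v)$ and the measure
  $Y'\defeq\prod_\alpha\frac12(1+e_{ij}(s_\alpha v))$, which commutes
  with $X_{i3}X_{3j}$.  As before, $\mu_n$ has distance at most
  $2^l\theta_l$ from $X_{j3}X_{i3}X_{3j}\,Y'X_{3i}$.  Now apply the
  lemma to $Y'X_{3i}$ and $(u,v)$, noting that $e_{3j}(w)$ commutes with
  $Y'X_{3i}$.  This proves~\eqref{eq:invariant}.

  If $R_n\subseteq U$, then
  \begin{equation}  \label{eq:absorb}
    \mu_U=X_{13}(U)X_{23}(U)\,\mu_n\,X_{32}(U)X_{31}(U).
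  \end{equation}
  For $U=R_{n+1}$, each of the four outer factors is a product of at
  most $5^{n+2}$ measures $\frac12(1+e_{pq}(w))$ with words~$w$ as
  above.  Thus \eqref{eq:telescope} and~\eqref{eq:invariant} give
  \[
  \norm{\mu_{n+1}-\mu_n}_*\le4\cdot5^{n+2}\cdot2^{l+2}\theta_l.
  \]
  This decays doubly exponentially in~$n$.  Hence~$z$ exists, and
  $\norm{z}\ge1$.  If $R_n\subseteq U\subseteq R_m$, then the outer
  factors in~\eqref{eq:absorb} fix~$\mu_m$, so that
  $\norm{\mu_U-\mu_m}_*\le\norm{\mu_n-\mu_m}_*$.  Therefore, the whole
  net converges to~$z$.

  Finally, write $z_n=\sum_gg\otimes\mu_n(g)\delta_g$.  The
  measure~$\mu_n$ is left invariant under a group of order $\abs{R_n}$.
  Hence $\beta_n\le\norm{\mu_n}_{\ell^2}\le\abs{R_n}^{-1/2}\to0$.
\end{proof}

\subsection{The gap}

Define bounded bilinear maps on $\Cred(G)$ and on~$W$ by
\[
m_1(b,b')\defeq\tau_1b\tau_1^{-1}\tau_2b'\tau_2^{-1},\qquad
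m_2(w,w')\defeq(w\otimes w')\circ\iota^{-1}.
\]
The map~$m_2$ is contractive.  Their tensor product~$m$ is a bounded
bilinear map on $\Cred(G)\hot W$, and
$m(z_n,z_n)=\Theta(\mu_{\phi(R_n\times R_n)})$.  The subgroups
$\phi(R_n\times R_n)$ increase and exhaust~$R$.  So
Proposition~\ref{pro:net} yields
\begin{equation}  \label{eq:square}
  y_n\defeq z_n-m(z_n,z_n)\to0.
\end{equation}

\begin{theorem}  \label{the:Cstar}
  Let $B=\Cred(G)$ or, more generally, let~$B$ be a Banach algebra that
  contains $\Cred(G)$ as a complemented closed subalgebra.  Then~$B$
  does not have the homotopy approximation property, and no compact
  homomorphism $f\colon A\to B$ is an apple.  In particular, $\Cred(G)$
  has an isoradial Banach $*$-subalgebra whose inclusion is not an
  apple.
\end{theorem}

\begin{proof}
  The tensor~$z$ remains non-zero in $B\hot W$.  Let~$K$ be any compact
  disk in~$B$ containing $\tau_1^{\pm1}$ and $\tau_2^{\pm1}$.  Apply
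  Proposition~\ref{pro:diffuse} to $(z_n)$, $(y_n)$ and~$K$.  The
  Banach algebra~$B_T$ contains the elements $\tau_j^{\pm1}$.  Hence~$m$
  is defined and bounded on $B_T\hot W$, and~\eqref{eq:square} gives
  $z_T=m(z_T,z_T)$.

  Let $0<\epsilon\le1$ and $S\defeq\epsilon^{-1/2}T$.  An element
  $h\in M(S;B,B)$ is a bounded map $B_T\to B$ with
  $\rho(\omega_h(T,T))<\epsilon$.  Let $\kappa(h)$ be the norm of
  $(h\otimes\ID)z_T$ in $(B,\norm{\cdot}_h)\hot W$.  By
  Lemma~\ref{lem:norm}, $\kappa$ is continuous along homotopies.
  Splitting off one factor at a time, we may write
  \[
  h\bigl(m_1(x,y)\bigr)
  =h(\tau_1)\,h(x)\,h(\tau_1^{-1})\,h(\tau_2)\,h(y)\,h(\tau_2^{-1})
  +r_h(x,y)
  \]
  for $x,y\in B_T$, where~$r_h$ is a sum of five products, each with one
  curvature factor.  By Lemma~\ref{lem:norm}, there is a constant~$C$,
  depending on~$T$ but not on $h$ or~$\epsilon$, such that the two terms
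  on the right have $\norm{\cdot}_h$-norm at most
  $C\norm{h(x)}_h\norm{h(y)}_h$ and $C\epsilon\norm{x}_T\norm{y}_T$,
  respectively.  Applying $h\otimes\ID$ to $z_T=m(z_T,z_T)$, we get
  \[
  \kappa(h)\le C\kappa(h)^2+C\epsilon\norm{z_T}^2.
  \]
  Fix $\epsilon<(2C\norm{z_T})^{-2}$.  Then $\kappa$ never takes the
  value $1/(2C)$.

  For the inclusion~$i_S$ the term~$r_h$ vanishes, and $\kappa(i_S)>0$
  because $z\neq0$.  Thus $\kappa(i_S)\ge1/C$.  It follows that~$i_S$ is
  not homotopic to any~$h$ with $\kappa(h)=0$.  By
  Proposition~\ref{pro:diffuse}(b), this includes all maps of finite
  rank.  If~$f$ is compact and~$K$ also contains a disk as in
  Definition~\ref{def:compact}, then it includes all maps~$fg$ with
  $g\in M(S;B,A)$.  So~$f$ is not surjective on homotopy classes.  The
  last assertion follows from Lemma~\ref{lem:subalgebra}.
\end{proof}

The subalgebra can be made explicit.  Take for~$F_n$, $n\ge1$, the span
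of the group elements of word length at most~$2^n$.  Then~$A$ consists of
the elements of $\Cred(G)$ that can be approximated within $O(1/N)$ by
functions supported in the ball of radius~$N$.  The theorem also applies
to the stabilization of $\Cred(G)$, so passing to matrices does not help.

\section{A counterexample in local cyclic homology}
\label{sec:HL}

The invariant~$\kappa$ is not additive, and it gives no information
about homology.  To get such information we need an associative
quadratic equation and a trace.  We shall construct Banach algebras $B$
and~$C$ and a diffuse sequence in $B\otimes C$ that converges to an
idempotent with trace~$1$.  Its Chern character is the required
obstruction.

\subsection{Almost orthogonal sign vectors}

Let $I_n$, $n\ge n_0$, be disjoint sets with $\abs{I_n}=2^n$, and let~$I$
be their union.  A \emph{sign vector of level~$n$} is a function on~$I$
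that has values $\pm1$ on~$I_n$ and vanishes elsewhere.  If~$u$ has
level~$n$, we put $\langle u,u'\rangle\defeq2^{-n}\sum_iu(i)u'(i)$.  For
$n\ge n_0$ and $m\in\{n,n+1\}$, let $\Xi_{m,n}$ be a copy of
$\F_2^{6n}$, with the uniform probability measure.  Let~$\Xi$ be the
disjoint union of these sets.

\begin{lemma}  \label{lem:signs}
  For large~$n_0$, we can attach to each $\xi\in\Xi_{m,n}$ a sign
  vector~$x_\xi$ of level~$m$ and sign vectors $y_\xi,y'_\xi$ of
  level~$n$ such that:
  \begin{enumerate}[\upshape(a)]
  \item the functions $\xi\mapsto x_\xi(i)$ for $i\in I_m$ and
    $\xi\mapsto y_\xi(j)y'_\xi(l)$ for $j,l\in I_n$ together form an
    orthonormal system on $\Xi_{m,n}$;
  \item any two different members $u,u'$ of the family
    $(x_\xi,y_\xi,y'_\xi)_{\xi\in\Xi}$ that have the same level~$n$
    satisfy $\abs{\langle u,u'\rangle}\le2^{-n/4}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
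  Let each coordinate function $x_\xi(i)$, $y_\xi(j)$, $y'_\xi(l)$ on
  $\Xi_{m,n}$ be $(-1)^{\ell(\xi)}$, with affine functions~$\ell$ chosen
  uniformly and independently at random.  The functions in~(a) are
  characters up to sign, and there are at most $2\cdot4^n$ of them.  Two
  of these characters coincide with probability $2^{-6n}$.  So~(a) fails
  on $\Xi_{m,n}$ with probability at most $2\cdot4^{-n}$.

  The values of a random affine function at two distinct points are
  independent and uniform.  Thus each scalar product in~(b) is an
  average of~$2^n$ independent uniform signs.  By Hoeffding's
  inequality, its modulus exceeds $2^{-n/4}$ with probability at most
  $2\exp(-2^{n/2}/2)$.  There are at most $6\cdot2^{6n}$ vectors of
  level~$n$.  The sum of all failure probabilities is less than~$1$ for
  large~$n_0$.
\end{proof}

\subsection{An idempotent with non-zero trace}

Let $\mathcal B$ and~$\mathcal C$ be the free non-unital algebras on
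generators $b_i$ and~$c_i$, $i\in I$.  For~$u$ of level~$n$ put
$b(u)\defeq2^{-n}\sum_iu(i)b_i$ and $c(u)\defeq\sum_iu(i)c_i$.  Define
\begin{gather*}
  q_\xi\defeq b(y_\xi)b(y'_\xi)-b(x_\xi),\qquad
  p_\xi\defeq c(y_\xi)c(y'_\xi)+c(x_\xi),\\
  z_n\defeq2^{-n}\sum_{i\in I_n}b_i\otimes c_i.
\end{gather*}
Lemma~\ref{lem:signs}(a) yields
\begin{equation}  \label{eq:moments}
  z_n^2-z_m=\Ex_{\xi\in\Xi_{m,n}}\,q_\xi\otimes p_\xi,\qquad
  c_i=\Ex_{\xi\in\Xi_{n,n}}\,x_\xi(i)\,p_\xi\quad(i\in I_n).
\end{equation}
In particular, the~$p_\xi$ generate~$\mathcal C$.  Let~$C$ be the
Hausdorff completion of~$\mathcal C$ for the gauge seminorm of the
absolutely convex hull of the elements
$2^{-k}p_{\xi_1}\dotsm p_{\xi_k}$, $k\ge1$.  This is a Banach algebra
with $\norm{p_\xi}\le2$ and $\norm{c_i}\le2$.

Let $k\ge1$, $\xi_1,\dots,\xi_k\in\Xi$ and $\abs{\lambda}=1$.  Index the
matrix units of $\mathbb M_{2k}(\C)$ by symbols $j$ and~$j'$ with
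$j\in\Z/k$.  Define a representation of~$\mathcal B$ by
\begin{equation}  \label{eq:rep}
  \pi(b_i)\defeq
  \lambda\sum_jx_{\xi_j}(i)E_{j,j+1}
  +\sum_jy_{\xi_j}(i)E_{j,j'}
  +\lambda\sum_jy'_{\xi_j}(i)E_{j',j+1}.
\end{equation}
Each of the three sums has at most one non-zero entry in each row and
column.  So $\norm{\pi(b_i)}\le3$.  Let~$B$ be the closure of the image
of~$\mathcal B$ in the $C^*$-product of these matrix algebras, taken over
all choices of $k$, $\xi_1,\dots,\xi_k$ and~$\lambda$.  It is separable.

\begin{proposition}  \label{pro:idempotent}
  The sequence $(z_n)$ in $B\otimes C$ is diffuse, and
  $\norm{z_n^2-z_m}\le36\cdot2^{-n/4}$ for $m\in\{n,n+1\}$.  Hence it
  converges to an idempotent $e\in B\hot C$.  There is a bounded
  bilinear form~$\chi$ on $B\times C$ that is a trace in each variable
  and satisfies $\chi(e)=1$.
\end{proposition}

\begin{proof}
  Let $\abs{a_i}\le1$ for $i\in I_n$.  By~\eqref{eq:moments} and
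  orthonormality,
  \[
  \Bigl\|\sum_ia_i2^{-n}c_i\Bigr\|
  \le2^{1-n}\,\Ex_{\xi\in\Xi_{n,n}}\Bigl|\sum_ia_ix_\xi(i)\Bigr|
  \le2^{1-n/2}.
  \]
  Thus $(z_n)$ is diffuse.

  Let $\xi\in\Xi_{m,n}$ and $\delta\defeq2^{-n/4}$.  Fix a
  representation~$\pi$ as in~\eqref{eq:rep} and let
  $J\defeq\{j\mid\xi_j=\xi\}$.  We obtain $\pi(b(u))$
  from~\eqref{eq:rep} by replacing each coefficient $u'(i)$ by
  $\langle u,u'\rangle$.  By Lemma~\ref{lem:signs}(b), the images of
  $b(x_\xi)$, $b(y_\xi)$ and $b(y'_\xi)$ have distance at most~$3\delta$
  from
  \[
  \lambda\sum_{j\in J}E_{j,j+1},\qquad
  \sum_{j\in J}E_{j,j'},\qquad
  \lambda\sum_{j\in J}E_{j',j+1},
  \]
  respectively.  The first matrix is the product of the other two.
  Hence $\norm{q_\xi}\le9\delta+9\delta^2\le18\delta$, and the estimate
  for $z_n^2-z_m$ follows from~\eqref{eq:moments}.

  For a word $w=(i_1,\dots,i_l)$ write $b_w\defeq b_{i_1}\dotsm b_{i_l}$,
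  and define~$c_w$ likewise.  Let $\chi(b_w,c_{w'})$ be the number of
  $r\in\{0,\dots,l-1\}$ such that rotating~$w$ cyclically by~$r$ places
  gives~$w'$.  This defines a bilinear form on
  $\mathcal B\times\mathcal C$ that is a trace in each variable.  We
  have $\chi(z_n)=1$ for all~$n$.

  It remains to bound~$\chi$.  Consider the directed graph with the
  edges $j\to j+1$, $j\to j'$ and $j'\to j+1$.  The trace
  $\Tr\pi(b_w)$ is a sum over the closed walks of length~$l$ in this
  graph.  A walk contributes to the coefficient of~$\lambda^k$ if and
  only if it goes around the cycle once.  Such a walk is at the
  vertex~$1$ at exactly one time $r\in\{0,\dots,l-1\}$.  For fixed~$r$,
  the total weight of these walks is the coefficient of the rotated word
  in $p_{\xi_1}\dotsm p_{\xi_k}$.  Therefore,
  $\chi(b,p_{\xi_1}\dotsm p_{\xi_k})$ is the coefficient of~$\lambda^k$
  in $\Tr\pi(b)$ for all $b\in\mathcal B$.  As $\lambda$ runs through
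  the unit circle, we get
  \[
  \abs{\chi(b,p_{\xi_1}\dotsm p_{\xi_k})}\le2k\norm{b}\le2^k\norm{b}.
  \]
  So~$\chi$ induces a contractive bilinear form on $B\times C$.
\end{proof}

\subsection{The obstruction to invertibility}

We recall what we need about local cyclic homology from
\cite[Chapter~2]{Meyer:Book}; see also~\cite{CM}.  For a Banach
algebra~$E$ let $\Omega^0E\defeq E$ and
$\Omega^nE\defeq E^+\hot E^{\hot n}$.  For $r\ge1$ let $\Omega_r(E)$ be
the Banach space of sequences $\alpha_n\in\Omega^nE$ with
\[
\sum_n\frac{\norm{\alpha_n}}{r^n\lfloor n/2\rfloor!}<\infty.
\]
The sum $\partial=\mathsf b+\mathsf B$ of the Hochschild and Connes
boundaries is a bounded map $\Omega_r(E)\to\Omega_{2r}(E)$.  The local
cyclic complex of an algebra~$A$ is the inductive system of the spaces
$\Omega_r(A_T)$, for $r\ge1$ and complete bounded multiplicative disks
$T\subseteq A$.  A homomorphism $f\colon A\to B$ is invertible in the
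bivariant theory if and only if the mapping cone of the induced chain
map~$f_*$ is locally contractible.  This means that each member of the
cone has a null-homotopic map to some later member.

We only use one component of such a homotopy.  If~$f$ is invertible,
then for each $T\subseteq B$ and~$r$ there are bounded linear maps
$g\colon\Omega_r(B_T)\to\Omega_{r'}(A_X)$ and
$\eta\colon\Omega_{2r}(B_T)\to\Omega_{r'}(B_{T'})$, for suitable $r'$,
$X$ and~$T'$, such that
\begin{equation}  \label{eq:local}
  \ID=f_*g+\partial\eta+\eta\partial\qquad\text{on }\Omega_r(B_T).
\end{equation}
Here we omit the structure maps of the inductive system.

\begin{theorem}  \label{the:HL}
  Let~$B$ be the separable operator algebra constructed above.  No
  compact homomorphism $f\colon A\to B$ is invertible in bivariant local
  cyclic homology.  In particular, $B$ has an isoradial Banach
  subalgebra whose inclusion is not invertible.
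\end{theorem}

\begin{proof}
  Choose~$K$ for~$f$ as in Definition~\ref{def:compact}.  Apply
  Proposition~\ref{pro:diffuse} to $(z_n)$ and $y_n\defeq z_n^2-z_n$.
  We obtain a disk~$T$ and an idempotent $e_T\in B_T\hot C$ that maps
  to~$e$.  Its Chern character
  \[
  \mathrm{ch}(e_T)=e_T+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}
  \bigl(e_T-\tfrac12\bigr)(de_T)^{2k}
  \]
  is a cycle (\cite{GS}).  It belongs to $\Omega_r(B_T\hot C)$ for
  large~$r$ because $(2k)!\le4^kk!^2$.

  Let~$W$ be the quotient of~$C$ by the closed span of the commutators.
  The form~$\chi$ descends to $B\times W$.  The generalized trace map
  \[
  (\beta_0\otimes\gamma_0)\,d(\beta_1\otimes\gamma_1)\dotsm
  d(\beta_n\otimes\gamma_n)\mapsto
  \beta_0\,d\beta_1\dotsm d\beta_n\otimes[\gamma_0\gamma_1\dotsm\gamma_n],
  \]
  where $\beta_0=\gamma_0=1$ is allowed for $n\ge1$, is a contraction
  $\Omega_r(B_T\hot C)\to\Omega_r(B_T)\hot W$ and commutes with
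  $\mathsf b$ and~$\mathsf B$.  Let~$\zeta$ be the image of
  $\mathrm{ch}(e_T)$.  Then $(\partial\otimes\ID)\zeta=0$.

  Suppose that~$f$ is invertible, and choose $g$ and~$\eta$ as
  in~\eqref{eq:local}.  For a bounded linear map
  $u\colon\Omega_r(B_T)\to B$ put
  $\langle u\rangle\defeq\chi((u\otimes\ID)\zeta)$.  Let $\pr_0$ be the
  projection to degree zero, followed by the inclusion into~$B$.  We
  have $\langle\pr_0\rangle=\chi(e)=1$.  Since~$\zeta$ is a cycle,
  $\langle\pr_0\eta\partial\rangle=0$.  Since $\pr_0\partial$ takes
  values in the closed span of the commutators in~$B$, we also have
  $\langle\pr_0\partial\eta\rangle=0$.  Thus~\eqref{eq:local} forces
  $\langle u\rangle=1$ for $u\defeq\pr_0f_*g$.

  However, $u$ maps bounded sets into multiples of~$K$.  Write~$e_T$ as
  an absolutely convergent series of elementary tensors, and expand all
  factors except the last one in each term of $\mathrm{ch}(e_T)$.  This
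  writes each homogeneous component of~$\zeta$ as an absolutely
  convergent sum of tensors $(\varphi\otimes L)e_T$ with bounded linear
  maps $\varphi\colon B_T\to\Omega_r(B_T)$ and $L\colon C\to W$.
  Proposition~\ref{pro:diffuse}(b), applied to $h=u\varphi$, shows that
  $u\otimes\ID$ kills each of them.  Hence $\langle u\rangle=0$, a
  contradiction.  The last assertion follows from
  Lemma~\ref{lem:subalgebra}.
\end{proof}

\end{document}
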